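\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Spin}{\operatorname{Spin}}

\title{Bruhat Atlases on Spherical Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which smooth projective toroidal spherical varieties can be covered by Kazhdan-Lusztig varieties, compatibly with the orbits and with a maximal torus. To every such compactification of a symmetric space, or of a space parabolically induced from one, we attach a Kac-Moody group, and we identify the standard charts along the closed orbits with Bruhat cells of this group. These charts form a Bruhat atlas on the whole variety exactly when it has minimal rank. Conversely, we show that minimal rank is necessary for any equivariant Kazhdan-Lusztig atlas compatible with the closed orbits. This settles the existence question apart from one family, in types $B_n$ and $F_4$. The construction gives atlases on $G/P$, on wonderful group compactifications and on $\overline{PSO_{2n}/SO_{2n-1}}$, where they were known. The new cases include the complete skew forms, $\overline{E_6/F_4}$, and all smooth projective toroidal compactifications of reductive groups.
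\end{abstract}

\section{Introduction and Statements of the Main Results}

\subsection{Spherical varieties and induced symmetric spaces}
Let $G$ be a connected reductive group over $\C$. After passing to a finite cover, we assume that $G$ is the product of a simply connected semisimple group and a torus. Fix opposite Borel subgroups $B=TU$ and $B_-=TU_-$. Write $\Phi\supset\Phi_+$ for the roots and the positive roots, $\alpha_i$ ($i\in I$) for the simple roots, and $W\ni w_0$ for the Weyl group and its longest element. A subset $J\subset I$ determines a root system $\Phi_J$, a Levi subgroup $L_J$, a parabolic subgroup $P_J\supset B$, and a group $W_J$ with longest element $w_J$. The minimal representatives of $W/W_J$ form the set $W^J$. A dot denotes a lift of a Weyl group element.

A homogeneous space $G/H$ is \textbf{spherical} if it has a dense $B$-orbit. By a \textbf{toroidal compactification} of $G/H$ we always mean a \emph{smooth projective} equivariant embedding $X$ in which every $B$-stable prime divisor containing a $G$-orbit is $G$-stable. The space $G/H$ has \textbf{minimal rank} if its rank equals $\operatorname{rk}G-\operatorname{rk}H$. By \cite[Proposition 2.4]{Re},
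\begin{equation}\label{minrank}
G/H\text{ has minimal rank}\iff\text{every point of $X^T$ lies in a closed $G$-orbit.}
\end{equation}

We call $G/H$ \textbf{induced symmetric} if there are a parabolic subgroup $Q=L\ltimes U_Q$ and an automorphism $\theta$ of $L_\ad=L/Z(L)$ with $\theta^2=1$, such that $H=H_LU_Q$ for a subgroup $H_L\subset L$ whose image in $L_\ad$ is an open subgroup of $L_\ad^\theta$. The case $Q=G$ contains all symmetric spaces. The case $\theta=1$ consists of the horospherical spaces, among them tori and partial flag manifolds.

For such a space we choose $T$ and $B$ as follows. We take $Q=P_K$ and $L=L_K$ with $K\subset I$. The image of $T$ in $L_\ad$ is $\theta$-stable and contains a maximal $\theta$-split torus, and each positive root of $L$ is either fixed or made negative by $\theta$. Put $J=\{i\in K:\theta\alpha_i=\alpha_i\}$ and $P=P_J$, and let $U_-^P$ be the unipotent radical of the opposite parabolic. There is a diagram involution $\tau$ of $K$ with
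\[\theta\alpha_i=-w_J\alpha_{\tau i}\qquad(i\in K),\]
and $(J\subset K,\tau)$ is the Satake diagram of $\theta$. The characters $\bar\alpha_i=\alpha_i-\theta\alpha_i$ descend to the torus $A=T/(T\cap H)$ and satisfy $\bar\alpha_{\tau i}=\bar\alpha_i$. Since $[L,L]$ is simply connected, $\theta$ lifts to it.

A toroidal compactification $(X,x_0)$ of $G/H$ maps to $G\times^Q\overline{L_\ad/L_\ad^\theta}$, where the bar denotes the wonderful compactification. The description of the latter in \cite[\S\S2--5]{DP} and the local structure theorem \cite[\S29]{Ti} give the following standard facts.
\begin{enumerate}
\item[(T1)] There is a smooth fan $\cF$ with support $\{\nu\in X_*(A)_{\mathbb R}:\langle\bar\alpha_i,\nu\rangle\le0\text{ for all }i\in K\}$, whose toric variety $Z\supset Tx_0$ is a locally closed subvariety of $X$. The action map $U_-^P\times Z\to X$ is an open immersion. If $x_\sigma\in Z$ is the distinguished point of $\sigma\in\cF$, then $\sigma\mapsto Gx_\sigma$ is a bijection from cones to $G$-orbits. The closed orbits correspond to the maximal cones, and for these $x_\sigma$ has stabilizer $P$.
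\item[(T2)] For $\sigma\in\cF$ put $K_\sigma=\{i\in K:\langle\bar\alpha_i,\sigma\rangle=0\}$ and write $P_{K_\sigma}=L_\sigma\ltimes U_\sigma$. Then $K_\sigma$ is $\tau$-stable and contains $J$, and $\theta$ acts on $(L_\sigma)_\ad$. Every element fixing $x_\sigma$ has the form $lu$, where $u\in U_\sigma$ and $l\in L_\sigma$ has $\theta$-fixed image in $(L_\sigma)_\ad$.
\end{enumerate}
We write $\rho\in\sigma$ when $\rho$ is a ray of $\sigma$, and $\nu_\rho$ for the primitive vector on $\rho$. A maximal cone $\sigma$ has $K_\sigma=J$. It defines an affine space $Z_\sigma\subset Z$ with coordinates $z_\rho$ ($\rho\in\sigma$), which $T$ scales by the characters $\chi_\rho$ dual to the $\nu_\rho$. Our charts are the affine spaces
\[\Omega_{\sigma,w}=\dot w\,U_-^PZ_\sigma\qquad(\sigma\text{ maximal},\ w\in W^J).\]
Their union $X^\circ$ is an open neighborhood of the closed orbits.

\subsection{Kazhdan-Lusztig and Bruhat atlases}
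Let $\cG$ be the minimal Kac-Moody group of a generalized Cartan matrix, not necessarily symmetrizable \cite{Ku}. It has Borel subgroups $\cB=\cT\cU$ and $\cB_-=\cT\cU_-$, Weyl group $\cW$, and real root subgroups $\cU_\gamma$. The \textbf{index} $\ind(g)\in\cW$ of $g\in\cG$, or of $g\cB$, is defined by $g\in\cB_-\ind(g)\cB$. The Bruhat cell $\cX^w_\circ=\cB w\cB/\cB$ is stratified by the index. The values that occur are the $y\le w$. The stratum of index $y$ has codimension $\ell(y)$, and its closure is the \textbf{Kazhdan-Lusztig variety}
\[\cX^w_\circ\cap\cX_y=\{p\in\cX^w_\circ:\ind(p)\ge y\}.\]

Let $M$ be a smooth variety with a stratification whose minimal strata $f$ are points. Following \cite{HKL,El,H1}, a \textbf{Kazhdan-Lusztig atlas} on $M$ consists of
\begin{enumerate}[(a)]
\item an embedding $v$ of the opposite poset of strata into $\cW$, as a ranked poset, with image $\bigcup_f[v(M),v(f)]$;
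\item an open cover by neighborhoods $\Omega_f$ of the points $f$, with isomorphisms $\Omega_f\cong\cX_\circ^{v(f)}\cap\cX_{v(M)}$ that carry $v$ to $\ind$.
\end{enumerate}
Here $v$ is also regarded as a function on points. If $v(M)=1$, the atlas is a \textbf{Bruhat atlas}.

When $T$ acts on $M$, we call the atlas \textbf{equivariant} if each $\Omega_f$ is $T$-stable and $T$ acts on it through a homomorphism to the adjoint torus $\cT_\ad$ of $\cG$. The homomorphism may depend on $f$. The equivariant atlases of \cite{HKL,El} carry more data, in particular a degeneration of $M$, which we neither assume nor construct.

\subsection{The Kac-Moody group of $X$}
Let $X$ be a toroidal compactification of an induced symmetric space. Take two copies $I^+$, $I^-$ of the Dynkin diagram of $G$ and glue them along $K$ by
\[i^-=(\tau i)^+\qquad(i\in K).\]
Then add one node for each ray $\rho$ of $\cF$, with
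\[\langle\alpha_{i^+},\alpha_\rho^\vee\rangle=\langle\alpha_\rho,\alpha_{i^+}^\vee\rangle=\langle\bar\alpha_i,\nu_\rho\rangle\qquad(i\in K).\]
All remaining off-diagonal entries are zero. By (T1) this is a generalized Cartan matrix, and we let $\cG$ be its group. For $\beta\in\Phi$ and $x\in W$, let $\beta^\pm$ and $x^\pm$ be the copies supported on $I^\pm$.

Let $\iota:G\to\cG$ be the standard homomorphism attached to $I^+$, trivial on the torus factor of $G$, and put $n=\iota(\dot w_J)$. There is a second homomorphism $\kappa:G\to\cG$, also trivial on the torus factor, with
\begin{equation}\label{kappa}
\kappa(U_\beta)=\cU_{-\beta^-}\quad(\beta\in\Phi),\qquad n\kappa(l)n^{-1}=\iota(\theta(l))\quad(l\in[L,L]).
\end{equation}
Indeed, for $i\in K$ the map $\operatorname{Ad}(n^{-1})\iota\theta$ sends the Chevalley generators $e_i,f_i$ to $a_if_{i^-},a_i^{-1}e_{i^-}$ for some $a_i\ne0$. We define $\kappa$ by these formulas, taking $a_i=1$ for $i\notin K$.

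For $\sigma\in\cF$ let $c_\sigma=\prod_{\rho\in\sigma}s_\rho$ and $d_\sigma=n\prod_{\rho\in\sigma}\dot s_\rho$. The factors in each product commute. Set
\begin{equation}\label{v}
F_\sigma(g_1,g_2)=\ind\bigl(\iota(\dot w_0g_1)\,d_\sigma\,\kappa(g_2)^{-1}\bigr),\qquad v(gx_\sigma)=F_\sigma(g,g).
\end{equation}

\subsection{Main results}
\begin{thm}\label{one}
Let $X$ be a toroidal compactification of an induced symmetric space $G/H$.
\begin{enumerate}[(a)]
\item Formula \eqref{v} defines a function $v:X\to\cW$. Each nonempty fiber is irreducible and lies in one $G$-orbit. The fibers in a closed orbit $G/P$ are the open projected Richardson varieties.
\item For every maximal cone $\sigma$ and every $w\in W^J$ there is an isomorphism
\[\Omega_{\sigma,w}\cong\cX_\circ^{(w_0ww_J)^+\,c_\sigma\,(w^{-1})^-}\]
carrying $v$ to $\ind$. These isomorphisms form an equivariant Bruhat atlas on $X^\circ$.
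\item $X^\circ=X$ if and only if $G/H$ has minimal rank.
\end{enumerate}
\end{thm}

The restriction in (c) cannot be avoided by choosing other strata or another Kac-Moody group.

\begin{thm}\label{two}
Let $X$ be a toroidal compactification of any spherical space $G/H$. Consider the conditions:
\begin{enumerate}[(i)]
\item $X$ has an equivariant Bruhat atlas in which every $G$-orbit is a union of strata;
\item $X$ has an equivariant Kazhdan-Lusztig atlas in which every closed $G$-orbit is a union of strata;
\item $G/H$ has minimal rank.
\end{enumerate}
Then (i)$\Rightarrow$(ii)$\Rightarrow$(iii). The three conditions are equivalent if $H$ is reductive, or if $G/H$ is induced symmetric, or if $G$ has no simple factor of type $B_n$ ($n\ge4$) or $F_4$.
\end{thm}

One family is left undecided. It consists of the spaces of minimal rank induced from a pair with a factor $(\mathfrak{so}_7,\mathfrak g_2)$, where $\mathfrak{so}_7$ lies properly inside a simple factor of $\mathfrak g$.

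For the wonderful compactification of an adjoint symmetric space, our diagram is the Dynkin diagram of $G$ with one extra node for each $\tau$-orbit in $I\setminus J$, joined to the members of that orbit by simple edges. By Theorem \ref{two}, the irreducible adjoint symmetric spaces whose wonderful compactification satisfies (i) or (ii) are exactly the following.
\begin{center}
\begin{tabular}{l|l}
$G/H$ & diagram of $\cG$\\ \hline
$(G_1\times G_1)/G_1$ & two diagrams of $G_1$, matching nodes joined through a new node\\
$PGL_{2n}/PSp_{2n}$ & $A_{2n-1}$ with a leaf at each of the nodes $2,4,\dots,2n-2$\\
$PSO_{2n}/SO_{2n-1}$ & $D_{n+1}$\\
$E_6/F_4$ & affine $E_7$
\end{tabular}
\end{center}

\begin{rmk}
Atlases were found for Grassmannians by Snider \cite{Sn} and for $G/B$ by Knutson, Woo and Yong \cite{KWY}. He, Knutson and Lu \cite{HKL} treated $G/P$ and wonderful group compactifications; see also Bao and He \cite{BH} and He and Xie \cite{HX}. Huang \cite{H1} and Galashin, Karp and Lam \cite{GKL} modelled $G/P$ on the affine flag manifold, and Huang \cite{H2} obtained the third row of the table by a computation in coordinates. We take the idea of gluing two Dynkin diagrams from \cite{HKL,BH}, and the double factorization of a chart from \cite{KWY,H1}. Extra nodes for the boundary of a wonderful group compactification appear in \cite{CD,HKL,HX}. On a symmetric space itself, our strata are the torus leaves of Evens and Lu \cite{EL}. Bao and Song \cite{BS} recently proved that the closures of these leaves are normal and Cohen-Macaulay with rational singularities, and that they meet the closed orbit of the wonderful compactification in unions of projected Richardson varieties. Theorem \ref{one} identifies these closures on each chart with Kazhdan-Lusztig varieties.
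\end{rmk}

\section{Chart Isomorphisms and Proof of Theorem \ref{one}}
We use two standard facts about $\cG$; see \cite[Chapters VI and VII]{Ku}. Put $\cU(y)=\cU\cap y\,\cU_-y^{-1}$, and define $U(y)\subset G$ in the same way.
\begin{enumerate}
\item[(K1)] If the product $y=y_1y_2y_3$ is length-additive, multiplication gives an isomorphism $\cU(y_1)\dot y_1\times\cU(y_2)\dot y_2\times\cU(y_3)\dot y_3\to\cX^y_\circ$.
\item[(K2)] Let $g$ lie in the Levi subgroup of a set of nodes $I'$ of finite type. If a real root $\gamma$ has a positive coefficient at a node outside $I'$, then $g\,\cU_\gamma g^{-1}\subset\cB$ and $g\,\cU_{-\gamma}g^{-1}\subset\cB_-$.
\end{enumerate}

\begin{lemma}\label{cox}
Let $\sigma\in\cF$.
\begin{enumerate}[(a)]
\item If $\beta\in\Phi_+\setminus\Phi_{K_\sigma}$, then $c_\sigma\beta^\pm$ has a positive coefficient at a node outside $I^\mp$.
\item For $x\in W^{K_\sigma}$ and $y\in W$, the product $x^+c_\sigma y^-$ is length-additive.
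\item For any $x,y\in W$, the element $x^+c_\sigma y^-$ determines the coset $xW_{K_\sigma}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $c_\sigma\beta^\pm=\beta^\pm-\sum_{\rho\in\sigma}\langle\beta^\pm,\alpha_\rho^\vee\rangle\alpha_\rho$. If $\beta$ involves some $\alpha_i$ with $i\notin K$, the node $i^\pm$ has the property in (a). Otherwise $\beta$ involves a node of $K\setminus K_\sigma$, and some $\alpha_\rho$ has a positive coefficient.

Let $x\in W^{K_\sigma}$. For $i\notin K_\sigma$, the root $x^+c_\sigma\alpha_{i^-}$ is positive by (a). For $i\in K_\sigma$, it equals $(x\alpha_{\tau i})^+$, which is also positive. So $x^+c_\sigma$ is the minimal element of its coset modulo $\cW_{I^-}$. Since $x^+$ and $c_\sigma$ have disjoint supports, (b) follows. We also see that distinct $x\in W^{K_\sigma}$ give distinct cosets. Finally, $(W_{K_\sigma})^+$ commutes with $c_\sigma$ and lies in $\cW_{I^-}$, which gives (c).
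\end{proof}

Let $R_\sigma\subset G\times G$ be the connected group generated by $U_\sigma\times U_\sigma$ and the pairs $(\theta(l),l)$ with $l\in[L_\sigma,L_\sigma]$.

\begin{lemma}\label{cosets}
The nonempty fibers of $F_\sigma$ are the pairwise distinct double cosets
\[(B\times B_-)(\dot w,\dot u)R_\sigma\qquad(w\in W^{K_\sigma},\ u\in W).\]
They are stable under right multiplication by $Z(L_\sigma)\times Z(L_\sigma)$. Moreover, $F_\sigma$ does not change if $d_\sigma$ is replaced by $td_\sigma$, where $t\in\cT$ and $\alpha_{i^+}(t)=1$ for all $i\in K_\sigma$.
\end{lemma}
\begin{proof}
Since $\iota(\dot w_0B\dot w_0^{-1})\subset\cB_-$ and $\kappa(B_-)\subset\cB$, the function $F_\sigma$ is left invariant under $B\times B_-$.

Let $\beta$ be a root of $U_\sigma$. Conjugation by $d_\sigma^{-1}$ takes $\iota(U_\beta)$ to the root subgroup of $w_J^+c_\sigma\beta^+$. This root has a positive coefficient outside $I^-$, by Lemma \ref{cox}(a) and the inclusion $J^+\subset I^+\cap I^-$. By (K2), its root subgroup can be moved past $\kappa(g_2)^{-1}$ into $\cB$. In the same way, $d_\sigma\kappa(U_\beta)d_\sigma^{-1}$ is the root subgroup of $-w_J^+c_\sigma\beta^-$, and it can be moved past $\iota(\dot w_0g_1)$ into $\cB_-$. For $l\in[L_\sigma,L_\sigma]$, the element $\kappa(l)$ commutes with $\dot s_\rho$ for all $\rho\in\sigma$, so \eqref{kappa} gives $\iota(\theta(l))d_\sigma\kappa(l)^{-1}=d_\sigma$. Thus $F_\sigma$ is right invariant under $R_\sigma$.

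Now take any pair $(g_1,g_2)$. The group $G$ is the union of the sets $B\dot w[L_\sigma,L_\sigma]U_\sigma$ with $w\in W^{K_\sigma}$, so within the double coset we may assume $g_1=\dot w$. The Bruhat decomposition for $B_-$ and the Borel subgroup $T\,\theta(U\cap L_\sigma)\,U_\sigma$ then lets us assume $g_2=\dot u\,\theta(l)$ with $l\in U\cap L_\sigma$. Multiplying by $(l^{-1},\theta(l)^{-1})\in R_\sigma$ gives $(\dot wl^{-1},\dot u)$, and $\dot wl^{-1}\in U\dot w$ because $w\in W^{K_\sigma}$. Hence the listed double cosets cover $G\times G$. We have
\[F_\sigma(\dot w,\dot u)=(w_0ww_J)^+c_\sigma(u^{-1})^-.\]
By Lemma \ref{cox}(c) this element determines $w$, and then $u$. This proves the first claim. The second follows because $Z(L_\sigma)\times Z(L_\sigma)$ lies in $T\times T$ and normalizes $R_\sigma$.

For the last claim, choose $\zeta\in T$ with $\alpha_i(\zeta)=\alpha_{i^+}(t)$ for all $i\in I$. Then $\zeta\in Z(L_\sigma)$. The element $t\iota(\zeta)^{-1}$ centralizes $\iota(G)$, so it can be moved to the left into $\cB_-$. The modified function is therefore $F_\sigma(g_1\zeta,g_2)=F_\sigma(g_1,g_2)$.
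\end{proof}

\begin{lemma}\label{strata}
Theorem \ref{one}(a) holds.
\end{lemma}
\begin{proof}
If $h$ fixes $x_\sigma$, then $(h,h)\in R_\sigma(Z(L_\sigma)\times Z(L_\sigma))$ by (T2). So $v$ is well defined by Lemma \ref{cosets}. The ray nodes in the support of $v(gx_\sigma)$ are exactly the rays of $\sigma$, so each fiber lies in one orbit.

Such a fiber is the image under $g\mapsto gx_\sigma$ of $D'=\{g:(g,g)\in D\}$, where $D$ is one of the double cosets in Lemma \ref{cosets}. The map
\[U\times B_-\times G\to G\times G,\qquad(u,b,g)\mapsto(ug,bg)\]
is an isomorphism onto the open set where $g_1g_2^{-1}\in UB_-$. It identifies $U\times B_-\times D'$ with an open subset of the irreducible variety $D$. Hence $D'$ is irreducible or empty.

Let $\sigma$ be maximal, so that $Gx_\sigma=G/P$. The open projected Richardson varieties are the images of the sets $BwB\cap B_-uB$ with $w\in W^J$ and $u\le w$, and they partition $G/P$ \cite{KLS}. A point in such an image has a representative $g\in B_-\dot u\cap B\dot wB$. Since $w\in W^J$, we have $B\dot wB=B\dot wU_\sigma$. So $(g,g)$ lies in the double coset of $(\dot w,\dot u)$, and Lemma \ref{cosets} finishes the proof.
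\end{proof}

We now write down the chart maps. Fix a maximal cone $\sigma$ and $w\in W^J$. Put $N=\dot wU_-^P\dot w^{-1}$, $N_+=N\cap U$ and $N_-=N\cap U_-$. A point of $\Omega_{\sigma,w}$ is uniquely $m\dot wz$ with $m\in N$ and $z\in Z_\sigma$. As in \cite{KWY}, factor $m$ in both orders:
\[m=p_+p_-=q_-q_+,\qquad p_\pm,q_\pm\in N_\pm.\]
The map $m\mapsto(p_-,q_+)$ is an isomorphism $N\to N_-\times N_+$. To invert it, factor $q_+p_-^{-1}$ as $q_-^{-1}p_+$.

In the $SL_2$ of a ray $\rho$, let $\dot s_\rho=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$ and $c_\rho(a)=\left[\begin{smallmatrix}a&-1\\1&0\end{smallmatrix}\right]\in\cU_{\alpha_\rho}\dot s_\rho$. Define
\begin{equation}\label{chart}
\psi(m\dot wz)=\iota(\dot w_0\,p_-\dot w\dot w_J)\ \prod_{\rho\in\sigma}c_\rho(z_\rho)\ \kappa(q_+\dot w)^{-1}\,\cB/\cB.
\end{equation}

\begin{prop}\label{main}
Let $x=w_0ww_J$ and $y=w^{-1}$. The map $\psi$ is an isomorphism $\Omega_{\sigma,w}\to\cX_\circ^{x^+c_\sigma y^-}$ with $\ind\circ\,\psi=v$. It is equivariant for a homomorphism $T\to\cT_\ad$.
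\end{prop}
\begin{proof}
\emph{The map is an isomorphism.} Both $w$ and $x$ lie in $W^J$, and $w_J$ normalizes $U^P_-$. Therefore $N_+=U(w)$ and
\[\dot w_0N_-\dot w_0^{-1}=U\cap xU_-^Px^{-1}=U(x).\]
So the first factor in \eqref{chart} runs over $\cU(x^+)\iota(\dot w_0\dot w\dot w_J)$. The second runs over $\cU(c_\sigma)\dot c_\sigma$. The third equals $\kappa(\dot w^{-1}q_+^{-1}\dot w)\kappa(\dot w)^{-1}$, and $\kappa$ maps $\dot w^{-1}U(w)\dot w=U_-\cap yUy^{-1}$ isomorphically onto $\cU(y^-)$. Now apply Lemma \ref{cox}(b) and (K1).

\emph{The strata correspond.} Given $z$, let $\sigma'$ be the face of $\sigma$ spanned by the rays with $z_\rho=0$. Let $\prod'$ denote a product over the other rays of $\sigma$. Then $z=ax_{\sigma'}$, where $a\in T$ is a lift of $\prod'\nu_\rho(z_\rho)$. By left invariance,
\[v(m\dot wz)=F_{\sigma'}(p_-\dot wa,q_+\dot wa)=\ind\bigl(\iota(\dot w_0p_-\dot w)\,t_1d_{\sigma'}\,\kappa(q_+\dot w)^{-1}\bigr),\]
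where $t_1=\iota(a)\,d_{\sigma'}\kappa(a)^{-1}d_{\sigma'}^{-1}\in\cT$.

When $z_\rho\neq0$ we have $c_\rho(z_\rho)\in\cU_{-\alpha_\rho}\,\alpha_\rho^\vee(z_\rho)\,\cU_{\alpha_\rho}$. The $SL_2$'s of different rays commute. By (K2), the factors in $\cU_{-\alpha_\rho}$ can be moved to the left end of \eqref{chart} and absorbed in $\cB_-$, and those in $\cU_{\alpha_\rho}$ can be moved to the right end and absorbed in $\cB$. The element $t_2=\prod'\alpha_\rho^\vee(z_\rho)$ commutes with $n$, so
\[\ind\psi(m\dot wz)=\ind\bigl(\iota(\dot w_0p_-\dot w)\,t_2d_{\sigma'}\,\kappa(q_+\dot w)^{-1}\bigr).\]
By the last part of Lemma \ref{cosets}, it remains to check that $\alpha_{i^+}(t_1)=\alpha_{i^+}(t_2)$ for $i\in K_{\sigma'}$. Such a root is fixed by $c_{\sigma'}$. By \eqref{kappa} we have $\cU_{\alpha_{i^+}}=n\kappa(U_{\theta\alpha_i})n^{-1}$, and hence $\alpha_{i^+}(n\kappa(a)n^{-1})=(\theta\alpha_i)(a)$. It follows that
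\[\alpha_{i^+}(t_1)=\bar\alpha_i(a)=\prod\nolimits'z_\rho^{\langle\bar\alpha_i,\nu_\rho\rangle}=\alpha_{i^+}(t_2),\]
where the last equality is the definition of the Cartan matrix.

\emph{Equivariance.} Let $t\in T$ and $t'=w^{-1}tw$. Then $t$ conjugates $p_-$ and $q_+$, and it multiplies $z_\rho$ by $\chi_\rho(t')$. Define $s\in\cT_\ad$ by
\[\alpha_{i^+}(s)=(w_J\alpha_i)(t')\ \ (i\in I),\quad\alpha_\rho(s)=\chi_\rho(t')\ \ (\rho\in\sigma),\quad\alpha_{i^-}(s)=\alpha_i(t')^{-1}\ \ (i\notin K),\]
and $\alpha_\rho(s)=1$ for the other rays. For $i\in K$, the number $(c_\sigma\alpha_{i^-})(s)$ is the value at $t'$ of the character
\[w_J\alpha_{\tau i}-\sum_{\rho\in\sigma}\langle\bar\alpha_i,\nu_\rho\rangle\chi_\rho=-\theta\alpha_i-\bar\alpha_i=-\alpha_i.\]
Thus $(c_\sigma\alpha_{i^-})(s)=\alpha_i(t')^{-1}$ for all $i\in I$.

Move $x^+s(x^+)^{-1}$ through the three factors of \eqref{chart}. It acts on $\cU(x^+)$ as $\iota(w_0tw_0^{-1})$. It then becomes $s$, which multiplies $z_\rho$ by $\chi_\rho(t')$. It then becomes $c_\sigma sc_\sigma$, which acts on $\cU(y^-)$ as $\kappa(t')$. In each factor this is the action of $t$. So $\psi$ is equivariant for the homomorphism $t\mapsto x^+s(x^+)^{-1}$.
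\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Part (a) is Lemma \ref{strata}. Let $f$ range over the centers $\dot wx_\sigma$ of the charts. By Proposition \ref{main}, $v(X^\circ)=\bigcup_f[1,v(f)]$. For $y$ in this set, $X^\circ\cap v^{-1}(y)$ is locally closed of codimension $\ell(y)$, and its closure in $X^\circ$ is $\{v\ge y\}$, because these statements hold in every chart. It is irreducible by (a). So the fibers of $v$ stratify $X^\circ$, and $v$ identifies the opposite poset of strata with $\bigcup_f[1,v(f)]$. Each $v(f)$ has length $\dim X$, so the minimal strata are the points $f$. This proves (b).

Each chart is a $T$-module without zero weights, so its only fixed point is its center. The centers are exactly the fixed points in the closed orbits. The complement of $X^\circ$ is projective and $T$-stable, so it is empty if and only if it has no fixed point. Now (c) follows from \eqref{minrank}.
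\end{proof}

\section{The Obstruction and Proof of Theorem \ref{two}}
The obstruction is found on surfaces fixed by subtori. Suppose that $X$ has an equivariant Kazhdan-Lusztig atlas, modelled on an arbitrary Kac-Moody group $\cG$. Let $S\subset T$ be a subtorus and $\Sigma$ a two-dimensional component of $X^S$. Let $y_0$ be the general value of $v$ on $\Sigma$. Call a point of $\Sigma$ \textbf{special} if $v\neq y_0$ there. The special points form a closed $T$-stable set.

\begin{lemma}\label{axes}
Near each $T$-fixed point $q\in\Sigma$, the special locus consists of exactly two smooth curves crossing transversally at $q$.
\end{lemma}
\begin{proof}
Choose a chart $Y=\cX^w_\circ\cap\cX_{v(X)}$ containing $q$. The torus $\cT$ acts on $Y$, commutes with $T$, and contracts $Y$ to the point $w$. Hence $Y^T$ and $Y^S$ are connected. A spherical variety has finitely many $T$-fixed points, so $q=w$, and $Y^S=\Sigma\cap Y$.

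The surface $Y^S$ is smooth, affine and contracted to $w$, so it is $\cT$-isomorphic to its tangent plane at $w$. The weights of this plane are two distinct positive real roots $\beta,\gamma$. They are not proportional, so the complement of the two axes is one $\cT$-orbit, and the special locus lies in the axes. We must show that both axes are special.

The $\cT$-stable curves in $\cX^w_\circ$ are the lines $\cU_\delta w\cB/\cB$ with $\delta>0$ and $s_\delta w<w$. Away from $w$, such a line has index $s_\delta w$. Let $\Pi$ be the plane spanned by $\beta$ and $\gamma$. Every root in $\Pi$ is trivial on $S$. Therefore
\begin{equation}\label{only}
\text{$\beta,\gamma$ are the only positive real roots $\delta\in\Pi$ with $v(X)\le s_\delta w<w$.}
\end{equation}

Let $\cW'$ be generated by the reflections in the real roots in $\Pi$. Recall that the Bruhat graph has an edge $y\to s_\delta y$ whenever $y<s_\delta y$. By \cite[\S1]{Dy}, $\cW'$ is a Coxeter group, whose generators are the $s_\delta$ that permute the positive real roots in $\Pi$ other than $\delta$. Moreover, the subgraph induced on $\cW'w$ is isomorphic to the Bruhat graph of $\cW'$ \cite[Theorem 1.4]{Dy}. The root $\delta$ of a generator is not a positive combination of two other positive real roots in $\Pi$, since applying $s_\delta$ would then make $-\delta$ positive. So there are at most two generators, and $\cW'$ is dihedral. Let $\ell'$ be its length function, transported to $\cW'w$. There is an edge $y\to y'$ in this coset exactly when $\ell'(y')-\ell'(y)$ is positive and odd.

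Suppose that the $\beta$-axis is not special, so that $y_0=s_\beta w$. The closure of $Y^S$ in $\cG/\cB$ is a projective toric surface, possibly not normal. Its moment polygon, for a regular dominant weight, is parallel to $\Pi$. The sides correspond to $\cT$-stable curves, and hence to edges of the Bruhat graph in $\cW'w$. A regular dominant cocharacter defines a linear function on the polygon that orients the sides as the Bruhat graph does. Its two extreme vertices are the two limits of a general point under this cocharacter, namely $y_0$ and $w$. So the boundary of the polygon consists of two directed paths from $y_0$ to $w$.

One path is the edge $s_\beta w\to w$. The other passes through $s_\gamma w$. Hence $\ell'(w)-\ell'(y_0)$ is odd and at least $3$. The coset then has two elements of length $\ell'(w)-1$. Both lie above $y_0\ge v(X)$ and have an edge to $w$. Together with $y_0$, they give three roots $\delta$ as in \eqref{only}, which is a contradiction. The same argument applies to $\gamma$.
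\end{proof}

\begin{prop}\label{nec}
Let $X$ be a smooth projective spherical variety with an equivariant Kazhdan-Lusztig atlas in which the closed orbits are unions of strata. Then every $T$-fixed point lies in a closed orbit.
\end{prop}
\begin{proof}
Suppose not. Among the $T$-fixed points whose orbit is not closed, choose $p$ with $\dim Gp$ minimal. Its stabilizer contains $T$ and is not parabolic. A closed set of roots that meets every pair $\pm\alpha$ contains a positive system. So there is a root $\alpha$ such that neither $\alpha$ nor $-\alpha$ is a root of the stabilizer.

Let $S=(\ker\alpha)^\circ$, let $M$ be its centralizer in $G$, and let $\Sigma$ be the component of $X^S$ through $p$. The orbit $Mp$ is the quotient of $SL_2$ by a maximal torus or by its normalizer. Since $X$ is spherical, $\dim\Sigma\le2$ \cite[\S7.1]{Br}. So $\Sigma$ is a smooth equivariant completion of $Mp$. There are two possibilities for $\Sigma$ and $C=\Sigma\setminus Mp$:
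\[\Sigma=\PP(\operatorname{Sym}^2\C^2)\text{ with $C$ the conic},\qquad\Sigma=\PP^1\times\PP^1\text{ with $C$ the diagonal}.\]
Every $M$-orbit in $(Gp)^S$ is open in $(Gp)^S$, because the two have the same tangent spaces. So the $M$-orbit $C$ lies in a $G$-orbit smaller than $Gp$. This orbit contains $T$-fixed points, so it is closed by the choice of $p$. It is a union of strata and meets $\Sigma$ exactly in $C$. Hence $C$ is special.

In the first case, the only $T$-stable curves in $\Sigma$ through $p$ are the two tangent lines from $p$ to $C$. They are special by Lemma \ref{axes}. Each is tangent to $C$ at a $T$-fixed point, contrary to the same lemma.

In the second case, the only $T$-stable curves in $\Sigma$ through $(0,\infty)$ or $(\infty,0)$ are the rulings through these points. By Lemma \ref{axes}, both $\{0\}\times\PP^1$ and $\PP^1\times\{0\}$ are special. With $C$, they give three special curves through $(0,0)$, which again contradicts the lemma.
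\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
The implication (i)$\Rightarrow$(ii) is clear, and (ii)$\Rightarrow$(iii) follows from Proposition \ref{nec} and \eqref{minrank}. For induced symmetric spaces, (iii)$\Rightarrow$(i) is Theorem \ref{one}.

In general, assume (iii). Ressayre's classification \cite[Propositions 3.1 and 3.2, and \S4]{Re} says that $H=H_LU_Q$ for a parabolic $Q=L\ltimes U_Q$ and a reductive $H_L\subset L$. It also says that the Lie algebras of $L_\ad$ and of the image of $H_L$ form a direct sum of pairs from the list
\[(\mathfrak h,\mathfrak h),\quad(\mathfrak h\oplus\mathfrak h,\mathfrak h),\quad(\mathfrak{sl}_{2n},\mathfrak{sp}_{2n}),\quad(\mathfrak{so}_{2n},\mathfrak{so}_{2n-1}),\quad(\mathfrak e_6,\mathfrak f_4),\quad(\mathfrak{so}_7,\mathfrak g_2).\]
Suppose that the last pair does not occur. Then the smaller Lie algebra is the fixed algebra of an automorphism $\theta$ with $\theta^2=1$. The image of $H_L$ preserves this algebra and its Killing complement, so it lies in $L_\ad^\theta$. Thus $G/H$ is induced symmetric, and we are done.

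Suppose that $(\mathfrak{so}_7,\mathfrak g_2)$ occurs. If $H$ is reductive, then $L=G$. The only connected Dynkin diagrams that properly contain $B_3$ are $B_n$ ($n\geq4$) and $F_4$. So under either remaining hypothesis, each such $\mathfrak{so}_7$ is a factor of $\mathfrak g$. We remove these factors one at a time by enlarging the group.

Write $G=G_1\times\Spin_7$. The normalizer of $G_2$ in $\Spin_7$ is $G_2\times\{\pm1\}$, so $H=G_2H_1$ with $H_1\subset G_1\times\{\pm1\}$. Hence $G/H=(G_1\times\mathsf S)/H_1$, where $\mathsf S=\Spin_7/G_2$ is the unit quadric in the spin representation $\C^8$. In particular, $G_1\times\Spin_8$ acts on $G/H$.

We extend this action to $X$ using the following criterion \cite{BB}, \cite[\S29]{Ti}. A smooth projective equivariant embedding for a connected reductive group is spherical and toroidal if and only if its boundary has simple normal crossings and the Lie algebra generates its logarithmic tangent bundle.

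The wonderful compactification of $\mathsf S/\{\pm1\}$ is $\PP^7$. Since $X$ is toroidal, the projection $G/H\to\mathsf S/\{\pm1\}$ extends to a morphism $X\to\PP^7$. By the criterion, each $\xi\in\mathfrak{so}_8$ can be written locally on $\PP^7$ as $\sum f_j\xi_j$, with $f_j$ regular and $\xi_j\in\mathfrak{so}_7$. The map $\mathsf S\to\PP^7$ is \'etale, so the same identity holds on $G/H$. Thus $\xi$ extends to a vector field on $X$ tangent to the boundary. Since $X$ is projective, these fields integrate to an action of $\Spin_8$, which commutes with $G_1$.

By the criterion again, $X$ is toroidal for $G_1\times\Spin_8$. The orbits are unchanged, since for both groups they are the strata of the boundary. A maximal torus containing the image of $T$ has all its fixed points in closed orbits, so minimal rank is preserved. The pair $(\mathfrak{so}_7,\mathfrak g_2)$ has been replaced by the symmetric pair $(\mathfrak{so}_8,\mathfrak{so}_7)$. After finitely many such steps Theorem \ref{one} applies, and the resulting atlas is in particular equivariant for $T$.
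\end{proof}

\section{Examples in Type A}
Let $X$ be the variety of complete conics, so that $G=SL_3$ and $\theta(g)=(g^{\mathsf T})^{-1}$. Here $J=\emptyset$, $\tau=1$, and $\cF$ has a single maximal cone $\sigma$, with rays $\rho_1,\rho_2$. The diagram is the path with nodes $\rho_1,1,2,\rho_2$. Thus $\cG=SL_5$, the map $\iota$ embeds $SL_3$ as the middle block, and $\kappa(g)^{-1}=\iota(g^{\mathsf T})$. A general point of $Z_\sigma$ is the conic $\operatorname{diag}(1,z_1,z_1z_2)$.

Take $w=s_1$. A general point $m\dot wz$ of the chart is given by
\[m=\begin{bmatrix}1&a&0\\0&1&0\\b&c&1\end{bmatrix},\qquad m\dot wz=\begin{bmatrix}z_1+a^2&a&ac+bz_1\\a&1&c\\ac+bz_1&c&b^2z_1+c^2+z_1z_2\end{bmatrix}.\]
On the open orbit, $v$ records the ranks of the southwest submatrices. The two southwest minors are $ac+bz_1$ and $-bz_1$. So the divisors labelled $\rho_1,1,2,\rho_2$ have equations $z_1$, $ac+bz_1$, $b$ and $z_2$.

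In this chart $p_-=1+bE_{31}+cE_{32}$ and $q_+=1+aE_{12}$. With $\dot w=E_{21}-E_{12}+E_{33}$ and $\dot w_0=E_{13}-E_{22}+E_{31}$, formula \eqref{chart} becomes
\[\psi(m\dot wz)=\begin{bmatrix}z_1&-a&-1&0&0\\c&b&0&z_2&-1\\-1&0&0&0&0\\0&1&0&0&0\\0&0&0&1&0\end{bmatrix}\cB/\cB.\]
This parametrizes the Bruhat cell of the permutation $34152$. The Schubert divisors are cut out by the leading principal minors, which are $z_1$, $ac+bz_1$, $-b$ and $z_2$, in agreement with Proposition \ref{main}. The six charts miss the $T$-fixed conic $E_{12}+E_{21}$ of rank two. By Theorem \ref{two}, $X$ has no equivariant Kazhdan-Lusztig atlas in which the closed orbit is a union of strata.

For skew forms the charts do cover. Let $G=SL_{2n}$ and $J=\{1,3,\dots,2n-1\}$, and let $\dot w_J$ be block diagonal with blocks $\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$. Take $\theta(g)=\dot w_J(g^{\mathsf T})^{-1}\dot w_J^{-1}$. On the open orbit, $v(gx_0)=\ind\iota(\dot w_0\,g\dot w_Jg^{\mathsf T})$ records the ranks of the southwest submatrices of the skew matrix $g\dot w_Jg^{\mathsf T}$. Theorem \ref{one} extends this stratification to the variety of complete skew forms and covers that variety by $(2n)!/2^n$ Bruhat cells. For $n=3$, these are $90$ cells of dimension $14$ in the flag manifold of affine type $D_6$.

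\end{document}
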